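# Ergodicity and Gaussianity at high frequency: a solution of the Marinucci–Peccati conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marinucci and Peccati conjectured that the sample power spectrum of a Hermite transform of a Gaussian spherical field is consistent at high frequency if and only if the harmonic components are asymptotically Gaussian. We prove this for every polynomial and every spectrum, and more generally for covariant fields of finite chaos order on every compact irreducible symmetric space. All limit laws are Gaussian scale mixtures. On the two-sphere we give an explicit necessary and sufficient spectral condition. If the spectrum does not decay exponentially, we show for a large class of non-polynomial transforms that either property forces the transform to be affine. Counterexamples show that the equivalence fails on product spaces and for arbitrary square-integrable transforms.

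## 1. Introduction

### 1.1 The problem and previous results

Give $S^2$ its invariant probability measure. Let $Y$ be an isotropic field of finite variance, with harmonic components $Y_l$. Its sample and true power spectra are $\widehat C_l=(2l+1)^{-1}\int Y_l^2$ and $C_l=E\widehat C_l$. Put
$$X_l=\frac{Y_l}{\sqrt{(2l+1)C_l}},\qquad S_l=\int X_l^2=\frac{\widehat C_l}{C_l}.$$
The field is *high-frequency ergodic* (HFE) if $E(S_l-1)^2\to0$. It is *high-frequency Gaussian* (HFG) if $X_l(x)$ converges in law to a standard normal variable $Z$. Frequencies with $C_l=0$ are omitted. HFE says that the spectrum can be estimated from one realization, that is, that "cosmic variance" disappears at small scales.

Let $T$ be Gaussian and isotropic, and let $H_q$ be the $q$th Hermite polynomial. Marinucci and Peccati [1] expressed HFE and HFG for $H_q(T)$ through two different averages of the trispectrum. They conjectured that the two properties are equivalent for every $q$, and suggested the same for general subordinated fields on homogeneous spaces of compact groups. They treated the case $q=2$ with $C_l\asymp l^{-\alpha}e^{-\beta l}$.

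In [2] they posed the problem of deciding HFG from the spectrum of $T$, for $H_q(T)$ and then for general $F(T)$. They obtained conditions involving convolutions of Clebsch–Gordan coefficients, with more explicit forms for $q=2,3$. For Hermite transforms on abelian groups, the central limit theorem is characterized in [3].

To my knowledge the conjecture has remained open. Recent work [4, 5] constructs other non-Gaussian isotropic models, and [4] notes how little is known about the harmonic coefficients of pointwise transforms.

### 1.2 The equivalence theorem

Let $G$ be a compact connected Lie group and $M=G/K$, with base point $o$ and invariant probability measure. We may assume that $\mathfrak k$ contains no nonzero ideal of $\mathfrak g$. Fix an Ad-invariant inner product, write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ orthogonally, and give $M$ the induced metric.

Call $M$ *isotropy irreducible* if $\dim M\ge2$ and the identity component of $K$ acts irreducibly on $\mathfrak p$. This includes all irreducible symmetric spaces of compact type, and in particular all spheres $S^d$ with $d\ge2$.

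Consider an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$ carrying a continuous orthogonal representation of $G$. Write $I_k$ for its multiple integrals. The formula $U_gI_k(f)=I_k(g^{\otimes k}f)$ defines an action on random variables that preserves products and joint laws. A field $X$ on $M$ is *covariant of degree at most $q$* if
$$X(gx)=U_gX(x),\qquad X(o)=\sum_{k\le q}I_k(f_k).$$
Examples are polynomials in jointly invariant, mean-square continuous Gaussian fields, and all their harmonic components. For symmetric $f\in\mathfrak H^{\otimes k}$ and $0<r<k$, set
$$\|f\|_{[r]}=\sup\{|\langle f,u\otimes v\rangle|:\ u\in\mathfrak H^{\otimes r},\ v\in\mathfrak H^{\otimes(k-r)},\ \|u\|=\|v\|=1\}.$$

**Theorem A.** *Let $M$ be isotropy irreducible and fix $q$. Let $X_n$ be covariant fields of degree at most $q$, with kernels $f_{k,n}$, such that*
$$-\Delta X_n=\lambda_nX_n,\qquad \lambda_n\to\infty,\qquad EX_n(o)^2=1.$$
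*Put $S_n=\int_MX_n^2$. The following are equivalent:*

1. *$S_n\to1$ in $L^2$, or equivalently in probability;*
2. *$X_n(o)\to Z$ in law;*
3. *$EX_n(o)^4\to3$;*
4. *$\|f_{k,n}\|_{[r]}\to0$ for all $0<r<k\le q$.*

*Whether or not these hold, every subsequence has a further subsequence along which*
$$(X_n(o),S_n)\ \xrightarrow{\ \rm law\ }\ \Big(\sqrt{V(o)}\,Z,\ \int_MV\Big),\tag{1}$$
*where $V\ge0$ is an invariant random field of mean one, independent of $Z$.*

Taking $X_n$ to be the normalized components of $H_q(T)$ proves the conjecture. The implication $3\Rightarrow2$ is a fourth moment theorem for arbitrary finite sums of chaoses in this setting. For results on such sums without symmetry, see [8].

### 1.3 Pointwise transforms on the sphere

From now on $T$ is a centered, mean-square continuous, isotropic Gaussian field on $S^2$ with variance one and spectrum $C_l$. Write $C_l[F]$ for the spectrum of $F(T)$. Let
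$$J=\{j\in\mathbb Z:\ |j|\le a\text{ and }j\equiv a \bmod 2\text{ for some }a\text{ with }C_a>0\}.$$
If $C_a>0$ for all large $a$, then $J=\mathbb Z$.

**Theorem B.** *Let $p$ be a polynomial. Along any sequence $l\to\infty$ with $C_l[p]>0$, each of HFE and HFG for $p(T)$ is equivalent to*
$$\frac{C_{l+j}[p']}{C_l[p]}\longrightarrow0\qquad\text{for every }j\in J.$$

**Corollary C.** *Suppose $C_l\asymp l^{-\alpha}e^{-\beta l}$ for large $l$, with $\beta\ge0$, and $\deg p\ge2$. Then $p(T)$ is HFE, equivalently HFG, if and only if $\beta>0$ and $\alpha\le3/2$.*

This corrects the quadratic theorem in Section 3 of the arXiv version of [1], which asserts both properties for every $\alpha$ when $\beta>0$. For $\alpha>3/2$ one has $C_l[H_2]\asymp C_l$, so the obstruction found there for $\beta=0$ is still present.

Let $\gamma$ denote the standard Gaussian measure.

**Theorem D.** *Let $F=\sum c_kH_k$ be nonconstant. Assume one of the following.*

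*(a) For some integer $m\ge1$, $\sum l^{m+1}C_l=\infty$, $F\in C^m(\mathbb R)$, and $F,\dots,F^{(m)}\in L^4(\gamma)$.*

*(b) $\sum e^{\epsilon l}C_l=\infty$ for every $\epsilon>0$, and $\sum\theta^kk!c_k^2<\infty$ for some $\theta>1$.*

*Then*
$$F(T)\text{ is HFE}\iff F(T)\text{ is HFG}\iff F\text{ is affine}.$$
*Moreover,*
$$\limsup_{l\to\infty}E(S_l-1)^2\ \ge\ \frac{\operatorname{Var}\big(\int F'(T)^2\big)}{\big(EF'(Z)^2\big)^2}.\tag{2}$$

No monotonicity or regular variation of the spectrum is required. Case (b) covers all polynomials and the lognormal field $e^T$.

**Proposition E.** *(i) There are $T$ and $F\in\bigcap_{p<\infty}L^p(\gamma)$ such that $F(T)$ is HFE but not HFG.*

*(ii) On a product of two symmetric spaces of compact type, the implication $1\Rightarrow2$ of Theorem A fails for components of the square of an invariant Gaussian field.*

Thus, among simply connected compact symmetric spaces, the equivalence holds exactly for the irreducible ones. We do not classify the non-polynomial transforms outside Theorem D, and our proof of Theorem A gives no rate.

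### 1.4 Method and standard tools

Section 2 shows that a $K$-fixed Casimir eigenvector is almost orthogonal to every product of two high-frequency vectors. In Section 3 we write the limit of $X_n(o)$ as a polynomial in independent Gaussian variables, each of low or high frequency. Section 2 forces this polynomial to be linear in the high-frequency variables, and Theorem A follows.

We use the following facts about Wiener chaos [6, 7].

**Hypercontractivity.** For $p\ge2$, $\|I_k(f)\|_p\le(p-1)^{k/2}\|I_k(f)\|_2$.

**Product formula.** $I_r(u)I_s(v)$ equals $I_{r+s}(u\otimes v)$ plus terms of lower order.

**Nualart–Peccati–Tudor theorem.** Suppose a finite vector of multiple integrals of fixed orders has convergent covariance matrix, and all the norms $\|\cdot\|_{[r]}$ of its kernels tend to zero. Then it converges in law to a centered Gaussian vector.

The usual formulation of the last theorem uses contractions. It is equivalent because $\|f\|_{[r]}^2\le\|f\otimes_rf\|\le\|f\|_{[r]}\|f\|$.

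## 2. Spherical eigenvectors are far from product vectors

In Sections 2 and 3, $M$ is isotropy irreducible. We record two consequences.

First, $\mathfrak g=\mathfrak p+[\mathfrak p,\mathfrak p]$. Indeed, the orthogonal complement of the right side is $\{W\in\mathfrak k:[W,\mathfrak p]=0\}$, which is an ideal of $\mathfrak g$ inside $\mathfrak k$.

Second, $\mathfrak p$ has no nonzero fixed vector, so the center of $\mathfrak g$ lies in $\mathfrak k$ and vanishes. Hence $G$ is semisimple. It therefore has only finitely many irreducible representations of bounded dimension, and only finitely many of bounded Casimir eigenvalue. We take the Casimir operator to be nonnegative, so that it acts on $L^2(M)$ as $-\Delta$.

**Proposition 2.1.** *There is a function $\varepsilon(\Lambda)\to0$, as $\Lambda\to\infty$, with the following property. Let $\mathcal U,\mathcal V$ be unitary representations of $G$ whose irreducible constituents all have Casimir eigenvalue greater than $\Lambda$. If $w\in\mathcal U\otimes\mathcal V$ is a $K$-fixed Casimir eigenvector, then*
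$$|\langle w,u\otimes v\rangle|\le\varepsilon(\Lambda)\|w\|\|u\|\|v\|\qquad(u\in\mathcal U,\ v\in\mathcal V).$$

For $S^2$, this says that the Clebsch–Gordan coefficients $C^{l,0}_{a,m;b,-m}$ tend to zero as $\min(a,b)\to\infty$, uniformly in $l$ and $m$.

*Proof.* We may replace $K$ by its identity component. We may also assume $\mathcal U,\mathcal V$ irreducible. Indeed, after decomposing both into irreducibles, each block $w_{ij}$ satisfies the hypothesis, and
$$\sum_{i,j}\|w_{ij}\|\|u_i\|\|v_j\|\le\|w\|\|u\|\|v\|.$$

Suppose the assertion fails. Then there is a sequence of irreducible pairs, with both Casimir eigenvalues tending to infinity, and unit vectors $w$ whose norm as operators $\overline{\mathcal V}\to\mathcal U$ is at least $\epsilon>0$. We suppress the sequence index and pass to subsequences freely.

The operator $w$ intertwines $K$, and its top singular subspace has dimension at most $\epsilon^{-2}$. So there are irreducible $K$-subspaces $E\subset\mathcal U$ and $E'\subset\mathcal V$, with $E'\cong\overline E$, and unit vectors $u\in E$, $v\in E'$, such that $|\langle w,u\otimes v\rangle|\ge\epsilon$. We may take $\dim E$ constant.

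For $X\in\mathfrak g$, let $P(X)$ and $Q(X)$ be the self-adjoint generators $-i\,d\pi(X)$ on $\mathcal U$ and $\mathcal V$. Write $P_i,Q_i$ for their values on an orthonormal basis of $\mathfrak p$. Since $w$ is $K$-fixed, it is an eigenvector of
$$D=\sum_i(P_i\otimes1+1\otimes Q_i)^2.$$
Hence the spectral measure of $D$ at $u\otimes v$ has an atom of mass at least $\epsilon^2$. We will rescale these measures so that they converge to a measure without atoms.

**Step 1: the scales.** The center of $\mathfrak k$ acts on $E$ by scalars, and $[\mathfrak k,\mathfrak k]$ has only finitely many representations of dimension $\dim E$. So there is a $K$-invariant real linear form $\chi$ on $\mathfrak k$, depending on the index, with
$$P(W)|_E=\chi(W)+O(|W|),\qquad Q(W)|_{E'}=-\chi(W)+O(|W|)\qquad(W\in\mathfrak k).$$
Extend $\chi$ by zero on $\mathfrak p$.

The operator $|P|^2=\sum P_i^2$ is the difference of the Casimirs of $G$ and $K$. It therefore acts on $E$ by a scalar $s^2$. Similarly $|Q|^2=t^2$ on $E'$. By symmetry assume $0\le s\le t$.

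Since $\|P_iu\|\le s$ and $\mathfrak g=\mathfrak p+[\mathfrak p,\mathfrak p]$, we have $|\langle P(W)u,u\rangle|\le C|W|(s+s^2)$. Thus
$$|\chi|\le C(1+s^2).\tag{3}$$
The Casimir eigenvalue of $\mathcal U$ is at most $s^2+C(1+|\chi|)^2$, so $s\to\infty$.

Let $E_j$ be spanned by the words of length at most $j$ in the $P_i$, applied to $E$. As a $K$-module it is a quotient of $\bigoplus_{i\le j}\mathfrak p_{\mathbb C}^{\otimes i}\otimes E$. Comparing eigenvalues gives $P(W)|_{E_j}=\chi(W)+O_j(|W|)$. So the Casimir of $K$ on $E_j$ is $|\chi|^2+O_j(1+|\chi|)$. Define $E'_j$ in the same way. By (3),
$$|P|^2\big|_{E_j}=s^2+O_j(s^2),\qquad |Q|^2\big|_{E_j'}=t^2+O_j(s^2).\tag{4}$$

For $X\in\mathfrak p$ put $\xi(X)=P(X)/s$ and $\eta(X)=Q(X)/t$. By (4), these are uniformly bounded on $E_j$ and $E_j'$ for each $j$. On $E_j$,
$$[\xi(X),\xi(Y)]=-is^{-2}\chi([X,Y])+O_j(1/s),$$
and the same holds for $\eta$ with $t,-\chi$ in place of $s,\chi$.

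Pass to a subsequence along which $s/t\to\rho\in[0,1]$ and $-s^{-2}\chi([X,Y])\to\sigma(X,Y)$. Choose orthonormal bases of $E,E'$ containing $u,v$. By a diagonal argument, we may assume that all inner products of words in $\xi$, or in $\eta$, applied to these bases converge.

After dividing out null vectors, the limits define two inner product spaces spanned by words. On them $\xi$ and $\eta$ act as symmetric operators, and
$$[\xi(X),\xi(Y)]=i\sigma(X,Y),\qquad[\eta(X),\eta(Y)]=-i\rho^2\sigma(X,Y).\tag{5}$$
Also $|\xi|^2=1$ on the limit of $E$, and $|\eta|^2=1$ on the limit of $E'$.

The alternating form $\sigma$ is $K$-invariant. By irreducibility, either $\sigma=0$ or $\sigma(X,Y)=h\langle \mathsf JX,Y\rangle$ with $h>0$ and $\mathsf J$ an orthogonal complex structure.

**Step 2: representing measures.** We claim there is a complex measure $\nu$ on $\mathfrak p$ such that:

- $\langle\xi(X)^ju,u\rangle=\int\langle x,X\rangle^j\,d\nu(x)$ for all $X$ and $j$;
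- $\int e^{c|x|^2}d|\nu|<\infty$ for some $c>0$;
- $\nu$ is absolutely continuous with respect to a $K$-invariant $\sigma$-finite measure on $\mathfrak p\setminus\{0\}$.

If $\sigma=0$, the $\xi_i$ commute, so $|\xi|^2=1$ on the whole limit space. They extend to bounded commuting self-adjoint operators. Let $\nu$ be their joint spectral measure at $u$, which lives on the unit sphere. It is dominated by the sum of the spectral measures at the basis vectors $e_a$ of $E$. That sum is $K$-invariant, since its moments $\sum_a\langle\xi(X)^je_a,e_a\rangle$ are $K$-invariant in $X$ already before the limit.

If $\sigma\ne0$, choose an orthonormal basis adapted to $\mathsf J$ and put $a_k=(\xi_{2k-1}+i\xi_{2k})/\sqrt{2h}$. These satisfy the canonical commutation relations, and
$$|\xi|^2=h\big(2N+\tfrac12\dim\mathfrak p\big),\qquad N=\sum a_k^*a_k\ge0.$$
So $u$ is an eigenvector of $N$. Each $a_k$ lowers the eigenvalue by one, so all sufficiently long words in the $a_k$ annihilate $u$.

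Write $\xi(X)=a(X)+a(X)^*$, with $a(X)$ a linear combination of the $a_k$. As formal power series, $e^{i\xi(X)}=e^{-h|X|^2/4}e^{ia(X)^*}e^{ia(X)}$. Therefore
$$\sum_j\frac{i^j}{j!}\langle\xi(X)^ju,u\rangle=e^{-h|X|^2/4}\times(\text{a polynomial in }X).$$
This is the Fourier transform of a polynomial times $e^{-|x|^2/h}$, which we take as the density of $\nu$. The claim follows. The same argument gives a measure $\nu'$ for $\eta$ and $v$.

**Step 3: the limit of $D$.** Suppose first that $\rho>0$. Put $B=D/t^2$ and $b(x,y)=|\rho x+y|^2$. By (5), the limit operators $\theta_i=\rho\,\xi_i\otimes1+1\otimes\eta_i$ commute. The identity
$$\langle f(\theta)(u\otimes v),u\otimes v\rangle=\iint f(\rho x+y)\,d\nu(x)\,d\nu'(y)$$
holds for powers of linear forms $f$, by the binomial formula. These span all polynomials. Hence
$$\langle B^j(u\otimes v),u\otimes v\rangle\longrightarrow\iint b^j\,d\nu\,d\nu'\qquad(j\ge0).\tag{6}$$

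Suppose next that $\rho=0$. Put $B=(D-s^2-t^2)/(2st)$ and $b(x,y)=\langle x,y\rangle$. By (4), $B=\sum_i\xi_i\otimes\eta_i+O_j(s/t)$ on $E_j\otimes E_j'$. The limit operators $\eta_i$ commute. So the $j$th moment of $B$ tends to $\int\langle\xi(y)^ju,u\rangle\,d\nu'(y)$, and (6) holds again.

In both cases the spectral measures of $B$ are tight. A subsequential limit $\mu$ has the same moments as $b_*(\nu\otimes\nu')$. The latter measure has a finite exponential moment. The even moments then show that $\mu$ has one too. The two Fourier transforms are analytic in a strip and have the same Taylor series, so $\mu=b_*(\nu\otimes\nu')$.

For $x,y\neq0$, the function $k\mapsto\langle kx,y\rangle$ is real analytic on the connected group $K$. By irreducibility it has mean zero and is not identically zero. Its level sets therefore have Haar measure zero, and so do those of $k\mapsto b(kx,y)$. By Fubini's theorem and the absolute continuity in Step 2, $\mu$ has no atoms.

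But a weak limit of probability measures, each having an atom of mass at least $\epsilon^2$, has such an atom. This is a contradiction. ∎

## 3. Proof of Theorem A

### 3.1 Gaussian generators

Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $\mathcal A$ consist of the $L^2$-bounded sequences of random variables of bounded chaos order, modulo those with $\lim_\omega\|F_n\|_2=0$. Expectations and joint laws are defined by limits along $\omega$.

By hypercontractivity, $\mathcal A$ is an algebra, and multiplication is $L^2$-continuous in bounded degree. It is the orthogonal direct sum of the Hilbert spaces $\mathcal A_k$ of sequences in the $k$th chaos.

For $A=(I_r(u_n))$ and $B=(I_s(v_n))$, let $A\diamond B=(I_{r+s}(u_n\otimes v_n))$ be the top component of $AB$. For $k\ge1$ define
$$\mathcal G_k=\{F\in\mathcal A_k:\ F\perp\mathcal A_r\diamond\mathcal A_{k-r}\text{ for }0<r<k\}.$$
Thus $(I_k(f_n))\in\mathcal G_k$ exactly when $\lim_\omega\|f_n\|_{[r]}=0$ for all $0<r<k$.

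Let $(\zeta_i)$ be a union of orthonormal bases of the $\mathcal G_k$. For a finitely supported multi-index $\alpha$, put $H_\alpha=\prod_iH_{\alpha_i}(\zeta_i)$, and give it weight $\sum\alpha_i\deg\zeta_i$.

The next lemma is an ultrafilter form of a known idea: a Gaussian polynomial decomposes into a polynomial in asymptotically Gaussian ones. See De and Servedio [9], Herry, Malicet and Poly [10], and also [11].

**Lemma 3.1.** *The $\zeta_i$ are independent standard Gaussians. The $H_\alpha$ of weight $k$ form an orthogonal basis of $\mathcal A_k$, and $H_\alpha\diamond H_\beta=H_{\alpha+\beta}$.*

*Proof.* For finitely many $\zeta_i$, choose a subsequence realizing the $\omega$-limits of their joint law, covariances and kernel norms. The Nualart–Peccati–Tudor theorem gives the first assertion. Moments converge by hypercontractivity, so the $H_\alpha$ are orthogonal.

We show by induction that polynomials of weight at most $k$ are dense in $\mathcal A_{\le k}$. Their closure contains $\mathcal A_{\le k-1}$ and $\mathcal G_k$. By induction and continuity of multiplication, it contains $AB$ for $A\in\mathcal A_r$, $B\in\mathcal A_{k-r}$, $0<r<k$. Hence it contains $A\diamond B$. By the definition of $\mathcal G_k$, it is all of $\mathcal A_{\le k}$.

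Orthogonality now gives the second assertion. The third holds because $H_\alpha H_\beta-H_{\alpha+\beta}$ has lower weight. ∎

We may therefore regard elements of $\mathcal A$ as random variables on the product Gaussian space of the $\zeta_i$. By $L^2$ approximation, this identification respects products and joint laws.

### 3.2 Low and high frequencies

In any representation, the projection onto Casimir eigenvalues at most $\Lambda$ is
$$\Pi_{\le\Lambda}=\int_G\kappa_\Lambda(g)U_g\,dg,$$
where $\kappa_\Lambda$ is a fixed finite combination of characters. Let $U_g$ and $\Pi_{\le\Lambda}$ act termwise on $\mathcal A$. As $\Lambda\to\infty$, these projections increase strongly to a projection $\Pi_{\rm lo}$. Call $F$ *low* if $\Pi_{\rm lo}F=F$, and *high* if $\Pi_{\rm lo}F=0$. For each fixed $\Lambda$, a high element has a representative annihilated termwise by $\Pi_{\le\Lambda}$.

**Lemma 3.2.**

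*(a) $U_g$ and $\Pi_{\rm lo}$ preserve each $\mathcal G_k$.*

*(b) Products of low elements are low.*

*(c) If $A\in\mathcal A_r$ is high and $B\in\mathcal A_s$, then $A\diamond B$ is high.*

*(d) If $F$ is low, then $g\mapsto U_gF$ is continuous and $\Pi_{\le0}F=\int U_gF\,dg$.*

*Proof.* (a) The norms $\|\cdot\|_{[r]}$ are $G$-invariant. So $U_g$ and $\Pi_{\le\Lambda}$ preserve $\mathcal G_k$, which is closed.

(b) Multiplication is equivariant. Tensor products of irreducibles from a finite list have constituents in a finite list. This proves the claim on the range of each $\Pi_{\le\Lambda}$, and continuity extends it.

(c) Suppose $u$ lies in a representation whose constituents have dimension at least $d$. The positive operator $\int gu\otimes(gu)^*\,dg$ commutes with $G$ and has trace $\|u\|^2$. Its norm is thus at most $\|u\|^2/d$, and $\int|\langle gu,u\rangle|^2dg\le\|u\|^4/d$. Consequently
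$$\|\Pi_{\le\Lambda}(u\otimes v)\|^2=\int\kappa_\Lambda(g)\langle gu,u\rangle\langle gv,v\rangle\,dg\le\|\kappa_\Lambda\|_2\,d^{-1/2}\|u\|^2\|v\|^2.$$
For the kernels of a high element we can take $d$ arbitrarily large.

(d) On the range of $\Pi_{\le\Lambda}$, the maps $g\mapsto U_gF_n$ are equicontinuous. The assertion follows there by Riemann sums, and in general by approximation. ∎

By (a), we can choose each $\zeta_i$ to be low or high. By (b) and (c), $H_\alpha$ is low if all its variables are low, and is high otherwise. Hence
$$\Pi_{\rm lo}=E[\,\cdot\mid\mathcal F],\qquad\mathcal F=\sigma(\text{low }\zeta_i).\tag{7}$$

### 3.3 The limit is linear in the high variables

Let $X=(X_n(o))\in\mathcal A$. Applying the Casimir to $X_n(go)=U_gX_n(o)$ shows that each nonzero $f_{k,n}$ is a $K$-fixed Casimir eigenvector with eigenvalue $\lambda_n$. In particular $X$ is high, so it is orthogonal to every $H_\alpha$ without a high variable.

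Let $A,B$ be high and homogeneous. Proposition 2.1, applied to the complexified tensor powers of $\mathfrak H$, gives
$$|E[X(A\diamond B)]|\le C_q\,\varepsilon(\Lambda)\|A\|_2\|B\|_2\qquad\text{for every }\Lambda.$$
So $X\perp A\diamond B$. Every $H_\alpha$ with at least two high variables, counted with multiplicity, has this form. Therefore
$$X=\sum_jA_j\zeta_j,\tag{8}$$
where the sum is over countably many high generators, the $A_j$ are low of degree at most $q-1$, and $\sum\|A_j\|_2^2=1$.

Conditionally on $\mathcal F$, the variable $X$ is centered Gaussian with variance $V=\sum A_j^2$. This series converges in $L^2$ by hypercontractivity. By (7), $V=\Pi_{\rm lo}(X^2)$, so $V$ is $K$-fixed. Since $S_n=\Pi_{\le0}(X_n(o)^2)$, the element $S=(S_n)$ satisfies
$$S=\Pi_{\le0}V=\int_GU_gV\,dg.\tag{9}$$
Set $V(go)=U_gV$. Choosing $\omega$ to contain a given subsequence, we obtain (1).

### 3.4 Ergodicity forces constant coefficients

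Suppose $S=1$. Let $\mathcal L$ be the Gaussian Hilbert space of low elements of $\mathcal G_1\oplus\dots\oplus\mathcal G_q$. Expand each $A_j$ in the ordinary Wiener chaos of $\mathcal L$. Let $m\le q-1$ be the largest order that occurs, and let $a_j$ be the symmetric kernel of $A_j$ of order $m$.

For a unit vector $e\in\mathcal L$, the product formula gives
$$\psi(e):=E[VH_{2m}(e)]=(2m)!\sum_j\langle a_j,e^{\otimes m}\rangle^2\ge0.$$
If $m\ge1$, then by (9),
$$0=E[SH_{2m}(e)]=\int_G\psi(U_g^{-1}e)\,dg.$$
The integrand is continuous by Lemma 3.2(d), so $\psi(e)=0$ for every $e$. By polarization all the $a_j$ vanish, contrary to the choice of $m$. Hence the $A_j$ are constants, and $X\in\bigoplus_{k\le q}\mathcal G_k$.

Since $EV=1$ and $EX^4=3EV^2$, we now have the cycle
$$S=1\ \Rightarrow\ X\in\bigoplus_k\mathcal G_k\ \Rightarrow\ X\sim N(0,1)\ \Rightarrow\ EX^4=3\ \Rightarrow\ V=1\ \Rightarrow\ S=1.$$
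A sequence converges to a given limit exactly when it does so along every free ultrafilter. So conditions 1–4 are equivalent. The two modes of convergence in condition 1 agree by hypercontractivity. ∎

## 4. The spectral criterion

Write $[\psi]_l$ for the coefficient of the Legendre polynomial $P_l$ in $\psi$. Put $\Gamma_l=(2l+1)C_l$. Then $\sum\Gamma_l=1$, and $T$ has covariance $r(x\cdot y)$ with $r=\sum\Gamma_lP_l$. Set $\Gamma_l^{(k)}=[r^k]_l$. For $F=\sum c_kH_k$ and $l\ge1$,
$$\Gamma_l[F]:=(2l+1)C_l[F]=\sum_{k\ge1}k!\,c_k^2\,\Gamma_l^{(k)}.\tag{10}$$

We use the classical linearization formula [12, §6.8]. Let $A_n=4^{-n}\binom{2n}n\asymp(1+n)^{-1/2}$. For nonnegative integers $x,y,i$ and $l=x+y$,
$$[P_{x+i}P_{y+i}]_{l}=\frac{A_xA_yA_i}{A_{l+i}}\cdot\frac{2l+1}{2l+2i+1}.\tag{11}$$
All other coefficients vanish. In particular $l\mapsto[P_aP_b]_l$ is a probability distribution supported on $|a-b|\le l\le a+b$.

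### Proof of Theorem B

Write $T(o)=I_1(h)$ and $p=\sum c_kH_k$. Let $\Pi_l$ be the projection onto the isotypic component of degree $l$. The kernels of $X_l(o)$ are
$$f_{k,l}=c_k\,\Gamma_l[p]^{-1/2}\,\Pi_lh^{\otimes k}.$$
Fix $0<s<k$, and split $\mathfrak H^{\otimes k}$ after the first $s$ factors. We claim that
$$\|f_{k,l}\|_{[s]}\to0\iff \|(\Pi_a\otimes1)f_{k,l}\|+\|(1\otimes\Pi_a)f_{k,l}\|\to0\ \text{ for every }a.\tag{12}$$

The tensor $(\Pi_a\otimes1)f_{k,l}$ has rank at most $2a+1$. Indeed, its first factor lies in the span of the orbit of $\Pi_ah^{\otimes s}$, whose Gram kernel is $\Gamma_a^{(s)}P_a(x\cdot y)$. So its norm is at most $\sqrt{2a+1}\,\|f_{k,l}\|_{[s]}$. The other term is treated in the same way, which proves the forward implication.

Conversely, the right side of (12) lets us discard all degrees below any fixed bound in both factors. Proposition 2.1 applies to what remains. This proves the claim.

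If a $K$-fixed vector $z$ satisfies $\langle gz,z\rangle=\psi(go\cdot o)$, then $\|\Pi_lz\|^2=[\psi]_l$. Applying this to $z=\Pi_ah^{\otimes s}\otimes h^{\otimes(k-s)}$ gives
$$\|(\Pi_a\otimes1)f_{k,l}\|^2=\frac{c_k^2\,\Gamma_a^{(s)}\,[P_ar^{k-s}]_l}{\Gamma_l[p]}.\tag{13}$$
By Theorem A and (12), HFE and HFG hold exactly when (13) tends to zero for all $a$ and all $0<s<k$.

It suffices to consider $s=1$. If $\Gamma_a^{(s)}>0$, there is $b$ with $\Gamma_b>0$ and $\delta=[P_br^{s-1}]_a>0$. Positivity then gives $[P_br^{k-1}]_l\ge\delta[P_ar^{k-s}]_l$.

Finally, for $l\ge a$,
$$[P_ar^{k-1}]_l=\sum_{|j|\le a,\ j\equiv a\ (2)}\Gamma^{(k-1)}_{l+j}\,[P_aP_{l+j}]_l.$$
By (11), $[P_aP_{l+j}]_l\to A_{(a+j)/2}A_{(a-j)/2}>0$. So the condition becomes
$$c_k^2\,\Gamma_{l+j}^{(k-1)}=o(\Gamma_l[p])\qquad(k\ge2,\ j\in J).$$
Since $p'=\sum kc_kH_{k-1}$, formula (10) turns this into the stated criterion. ∎

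### Proof of Corollary C

The case $\beta=0$ follows from Theorem D(b), which is proved independently below. Let $\beta>0$, and define
$$b(l)=(1+l)^{1/2-\alpha},\quad B(l)=\sum_{a\le l}b(a),\quad b_k=bB^{k-1},\quad g_k(l)=e^{\beta l}A_l\Gamma_l^{(k)}.$$
We show by induction that $g_k\le Cb_k$ everywhere and $g_k\ge cb_k$ for large $l$, with constants depending on $k$. For $k=1$ this is the hypothesis. By (11),
$$g_{k+1}(l)=\sum_{i\ge0}e^{-2\beta i}\sum_{x+y=l}\vartheta_{x,y,i}\,g_1(x+i)\,g_k(y+i),$$
where $\vartheta_{x,y,0}=1$ and $0\le\vartheta_{x,y,i}\le C(1+i)^C$.

We have $b_k(y+i)\le C(1+i)^Cb_k(y)$, and $b_k(y)\asymp b_k(l)$ for $l/2\le y\le l$. Summing over $i$, and then splitting at $x=l/2$, gives
$$g_{k+1}(l)\le C\sum_{x+y=l}b(x)b_k(y)\le C\,b(l)B(l)^k.$$
The terms with $i=0$ and $x_0\le x\le l/2$, for a large fixed $x_0$, give the matching lower bound.

Thus $\Gamma_l^{(k)}\asymp\Gamma_lB(l)^{k-1}$. The ratio in Theorem B is therefore comparable to $1/B(l)$, which tends to zero exactly when $\alpha\le3/2$. ∎

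## 5. Proof of Theorem D

We show that suitable weighted sums of the sample spectrum converge to $\int F'(T)^2$. This is analogous to Baxter's quadratic variation theorem [13]. The use of truncated weights follows ideas of Rudin [14] and of Foss and Korshunov [15] on convolution tails.

In both cases $F$ is $C^1$ and $F'\in L^{p}(\gamma)$ for some $p>2$. In case (b) this follows from hypercontractivity and Cramér's bound $|H_k(t)|\le C\sqrt{k!}\,e^{t^2/4}$.

**Lemma 5.1.** *There are bounded nondecreasing functions $w_n$ on $\{0,1,\dots\}$ with $w_n(0)=0$, and numbers $D_k$ with $\sum k!c_k^2D_k<\infty$, such that:*

*(W1) $\sum_lw_n(l)\Gamma_l=1$;*

*(W2) $\sup_l\dfrac{1+w_n(l+1)}{1+w_n(l)}\to1$;*

*(W3) $m_n(k):=\sum_lw_n(l)\Gamma_l^{(k)}$ satisfies $m_n(k)\le D_k$ and $\limsup_nm_n(k)\le k$.*

*In particular $w_n(l)\to0$ for each fixed $l$.*

*Proof.* Let $L_1,L_2,\dots$ be independent with law $(\Gamma_l)$. By (11), $m_n(k)\le Ew_n(L_1+\dots+L_k)$ for nondecreasing $w_n$. We may discard finitely many $n$.

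In case (a), decrease $m$ to the least positive integer with $EL_1^m=\infty$. Put
$$N_n=E(L_1\wedge n)^m\to\infty,\qquad w_n(l)=(l\wedge n)^m/N_n.$$
Then (W1) is clear, and (W2) holds because $\log(1+x^m)$ is Lipschitz on $[0,\infty)$. In the expansion of $E(\sum_{i\le k}(L_i\wedge n))^m$, the mixed terms involve only moments of order below $m$. So $m_n(k)\le k+Ck^m/N_n$. Take $D_k=C'k^m$. The series $\sum k!c_k^2k^m$ converges because $F,\dots,F^{(m)}\in L^2(\gamma)$.

In case (b), put
$$w_n(l)=n\big(e^{(l\wedge R_n)/n^2}-1\big).$$
Since $Ee^{L_1/n^2}=\infty$, we can choose the real number $R_n$ so that (W1) holds. The increments of $w_n$ are at most $n(e^{1/n^2}-1)(1+w_n(l))$, which gives (W2). By independence,
$$m_n(k)\le n\big((1+1/n)^k-1\big)\le k(1+1/n)^{k-1}.$$
Take $D_k=k\theta^{k/2}$. ∎

For $f\in L^2(S^2)$ define $Q_n(f)=\sum_lw_n(l)\|f_l\|^2$. Let $F_q=\sum_{k\le q}c_kH_k$. By (10) and (W3),
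$$EQ_n\big(F(T)-F_q(T)\big)\le\tau_q:=\sum_{k>q}k!c_k^2D_k,\qquad\tau_q\to0.\tag{14}$$

**Lemma 5.2.** *$Q_n(F(T))\to\int F'(T)^2$ in $L^1$.*

*Proof.* The function $Q_n^{1/2}$ is a seminorm, and $F_q'\to F'$ in $L^2(\gamma)$. By (14) it suffices to treat a polynomial $F$, say of degree $q$.

Write $T=T^-+T^+$, where $T^-$ contains the degrees at most $L$. Put $A(x)=E[F'(T(x))\mid T^-]$. This is a polynomial in $T^-(x)$, so its harmonic degree is at most $N=qL$.

Condition on $T^-$. The Funk–Hecke formula gives
$$E[Q_n(AT^+)\mid T^-]=\sum_{a\le N}\|A_a\|^2\sum_{b>L}\Gamma_b\sum_l[P_aP_b]_l\,w_n(l),$$
where $A_a$ now denotes the harmonic components of $A$. By (W2),
$$|w_n(l)-w_n(b)|\le o(1)(1+w_n(b))\quad\text{uniformly for }|l-b|\le N.\tag{15}$$
With (W1), this shows that the conditional mean is $(1+o(1))\|A\|^2$, with a deterministic bound on the error factor.

Let $\mathcal K$ be the covariance operator of $T^+$, let $M_A$ be multiplication by $A$, and view $w_n$ as a multiplier on harmonic degrees. Put $B_n=w_n^{1/2}M_A\mathcal K^{1/2}$. Conditionally, $Q_n(AT^+)$ is a Gaussian quadratic form with mean $\|B_n\|_{HS}^2$ and variance at most $2\|B_n\|_{op}^2\|B_n\|_{HS}^2$. Since $M_A$ changes degrees by at most $N$,
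$$\|B_n\|_{op}^2\le(2N+1)^2\|A\|_\infty^2\sup_{|l-b|\le N}w_n(l)C_b.$$
This tends to zero by (15), because $w_n(b)C_b\le\min\{w_n(b),(2b+1)^{-1}\}$.

So $Q_n(AT^+)\to\|A\|^2$ in probability. These variables are nonnegative and their means converge, so the convergence holds in $L^1$.

Let $R=F(T)-AT^+$. Conditional Gaussian integration by parts gives $E[R(x)T^+(y)\mid T^-]=0$ for all $x,y$. Thus the fields $R$ and $AT^+$ are uncorrelated. By (W3),
$$\limsup_nEQ_n(R)\le\sum_kk\,k!c_k^2-E\|A\|^2=E\|F'(T)-A\|^2.$$
The right side tends to zero as $L\to\infty$, by martingale convergence. The lemma follows. ∎

Put $\pi_n(l)=w_n(l)\Gamma_l[F]$. Then
$$Q_n(F(T))=\sum_l\pi_n(l)S_l,\qquad\sum_l\pi_n(l)\to EF'(Z)^2>0,$$
and $\pi_n(l)\to0$ for each $l$. So $\int F'(T)^2/EF'(Z)^2$ is an $L^1$ limit of convex combinations of the $S_l$ with $l$ arbitrarily large. Convexity and Fatou's lemma give (2).

**Lemma 5.3.** *If $F(T)$ is HFE or HFG, then $\int F'(T)^2$ is almost surely constant.*

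*Proof.* By Lemma 5.2 it suffices to show that $\sum_l\pi_n(l)E|S_l-1|\to0$. Under HFE this is immediate.

Assume HFG. Fix $q$ and $0<\epsilon<1/2$. Let $X_l^{\le q}$ be the part of $X_l$ of chaos order at most $q$. Call $l$ *good* if $\|X_l(o)-X_l^{\le q}(o)\|_2\le\epsilon$. By (14), the other frequencies have total $\pi_n$-mass at most $\tau_q/\epsilon^2$.

Take good frequencies tending to infinity. By (1), after rescaling and passing to a subsequence,
$$\Big(X_l^{\le q}(o),\int(X_l^{\le q})^2\Big)\ \xrightarrow{\ \rm law\ }\ \Big(\sqrt{V(o)}Z,\int V\Big),\qquad EV(o)\le1.$$
Both coordinates are uniformly integrable. HFG gives $E|X_l(o)|\to E|Z|>1/2$, and hence $E\sqrt{V(o)}\ge1-2\epsilon$. It follows that $E(\sqrt{V(o)}-1)^2\le4\epsilon$, and so
$$E\Big|\int V-1\Big|\le E|V(o)-1|\le4\sqrt\epsilon.$$
Also $E|S_l-\int(X_l^{\le q})^2|\le2\epsilon$. Thus $\limsup E|S_l-1|\le6\sqrt\epsilon$ along the good frequencies. Since always $E|S_l-1|\le2$,
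$$\limsup_n\sum_l\pi_n(l)E|S_l-1|\le6\tau_0\sqrt\epsilon+2\tau_q/\epsilon^2.$$
Let $q\to\infty$ and then $\epsilon\to0$. ∎

**End of the proof.** If $F$ is affine, then $X_l$ is Gaussian and $\operatorname{Var}S_l=2/(2l+1)$, so both properties hold.

Conversely, assume one of them, and let $\Phi=(F')^2$. For $k\ge1$, Lemma 5.3 and the identity $E[H_k(T(y))\mid T(x)]=r(x\cdot y)^kH_k(T(x))$ give
$$0=E\Big[\int\Phi(T)\int H_k(T)\Big]=\Gamma_0^{(k)}\,E[\Phi(Z)H_k(Z)].\tag{16}$$
The function $\Phi$ lies in $L^p(\gamma)$ for some $p>1$. It is determined by its Hermite coefficients, since polynomials are dense in the dual space.

Suppose $\Gamma_a>0$ for some even $a$. By (11), $[P_a^2]_0>0$ and $[P_a^3]_0>0$, so $\Gamma_0^{(k)}>0$ for all $k\ge2$. Then (16) shows that $\Phi$ is affine. Being nonnegative, it is constant. Since $F'$ is continuous, $F$ is affine.

Otherwise $T(-x)=-T(x)$. The even and odd parts of $F$ then produce, respectively, the even-degree and odd-degree components of $F(T)$. Each nonconstant part inherits the hypotheses and the assumed property. For each part $\Phi$ is even, and $\Gamma_0^{(k)}>0$ for even $k$. So (16) again makes $\Phi$ constant. Both parts are affine, and hence so is $F$. ∎

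## 6. Proof of Proposition E

**(i)** Randomly rotated zonal fields were used in [1, §4] to separate HFE from HFG outside the subordinated class. We show that such a field can itself be subordinated. Let $\zeta$ be a standard Gaussian vector in $\mathbb R^3$, and take
$$T(x)=\zeta\cdot x,\qquad F(t)=\operatorname{sgn}t+\log|t|.$$
Subtracting the mean of $F$ does not affect what follows. With $e=\zeta/|\zeta|$ we have $F(T(x))=\log|\zeta|+F(e\cdot x)$. So for $l\ge1$ the $l$th component is $[F]_lP_l(e\cdot x)$.

The coefficients $[F]_l$ are nonzero. To see this, use the classical integral
$$\int_0^1t^sP_l(t)\,dt=\frac{\sqrt\pi\,2^{-s-1}\,\Gamma(s+1)}{\Gamma\big(1+\frac{s-l}2\big)\,\Gamma\big(\frac{s+l+3}2\big)},$$
where $\Gamma$ is Euler's function. At $s=0$ it is nonzero for odd $l$, which handles the sign term. It has a simple zero there for even $l\ge2$, which handles the logarithm.

Hence $X_l(x)=\pm\sqrt{2l+1}\,P_l(e\cdot x)$, and $S_l=1$ identically. So the field is HFE.

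Write $e\cdot x=\cos\Theta$, where $\Theta$ has density $\frac12\sin\theta$ on $(0,\pi)$. Laplace's asymptotic formula is
$$\sqrt{2l+1}\,P_l(\cos\theta)=\frac{2\cos\big((l+\frac12)\theta-\frac\pi4\big)}{\sqrt{\pi\sin\theta}}+o(1).$$
With the Riemann–Lebesgue lemma, it shows that $X_l(x)$ converges in law to $2(\pi\sin\Theta)^{-1/2}\cos\Psi$, where $\Psi$ is an independent uniform angle. This limit has infinite fourth moment, so it is not Gaussian.

**(ii)** On the two factors take independent Gaussian fields $T^1,T^2$ of variance one, whose covariance operators are positive scalars on every Laplace eigenspace. The dimensions of these eigenspaces tend to infinity, because the groups are semisimple. Let $T(x,y)=(T^1(x)+T^2(y))/\sqrt2$.

For $n\ge1$, the component of $T^2$, the square of $T$, in the tensor product of the two $n$th nonconstant eigenspaces is the product of the $n$th components of the two factor fields. After normalization, $S_n$ is a product of two independent normalized chi-square variables with diverging degrees of freedom. So $S_n\to1$ in $L^2$. But $X_n(o)$ is a product of two independent standard Gaussians for every $n$. ∎

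## References

1. D. Marinucci, G. Peccati, *Ergodicity and Gaussianity for spherical random fields*, J. Math. Phys. 51 (2010), 043301; arXiv:0911.2502.
2. D. Marinucci, G. Peccati, *Group representations and high-resolution central limit theorems for subordinated spherical random fields*, Bernoulli 16 (2010), 798–824.
3. D. Marinucci, G. Peccati, *High-frequency asymptotics for subordinated stationary fields on an Abelian compact group*, Stochastic Process. Appl. 118 (2008), 585–613.
4. L. Beghin, N. Leonenko, D. Marinucci, *Grey random fields on the sphere*, arXiv:2610.11806.
5. G. Greco, D. Marinucci, *Sparsity for isotropic spherical random fields*, arXiv:2601.21535.
6. D. Nualart, G. Peccati, Ann. Probab. 33 (2005), 177–193; G. Peccati, C. A. Tudor, Séminaire de Probabilités XXXVIII (2005), 247–262.
7. I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.
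8. A. Basse-O'Connor, D. Kramer-Bang, C. Svendsen, *Fourth-moment theorems for sums of multiple integrals*, arXiv:2502.03596.
9. A. De, R. Servedio, *Efficient deterministic approximate counting for low-degree polynomial threshold functions*, STOC 2014.
10. R. Herry, D. Malicet, G. Poly, *Limit distributions for polynomials with independent and identically distributed entries*, arXiv:2412.06749.
11. *Weak limits of multiple Wiener integrals: representation, extraction, and realization*, arXiv:2608.12492; *Regularity lemma for Gaussian polynomials*, arXiv:2610.16180.
12. G. Andrews, R. Askey, R. Roy, *Special Functions*, Cambridge University Press, 1999.
13. G. Baxter, *A strong limit theorem for Gaussian processes*, Proc. Amer. Math. Soc. 7 (1956), 522–527.
14. W. Rudin, *Limits of ratios of tails of measures*, Ann. Probab. 1 (1973), 982–994.
15. S. Foss, D. Korshunov, *Lower limits and equivalences for convolution tails*, Ann. Probab. 35 (2007), 366–383.
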